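# Growth of word spaces and the PI degree of algebras of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal bound for the PI degree of a prime algebra of linear growth in terms of its growth rate. We also prove Paz's conjecture for a new class of generating sets of matrix algebras.

## 1 Introduction

Let $A$ be a unital associative algebra over a field $F$, generated by a finite-dimensional subspace $V$ that contains $1$. Put
$$
h_k=\dim V^k-\dim V^{k-1},\qquad V^0=F\cdot 1,\quad V^{-1}=0 .
$$
Bergman's gap theorem [KL] says that the sequence $h_j$ is bounded as soon as $h_k\le k$ for a single $k\geq1$. In that case every prime quotient of $A$ satisfies a polynomial identity, by the theorem of Small and Warfield [SW]. Its quantitative form is the following problem: how large can the PI degree be in terms of the numbers $h_k$?

Explicit bounds in terms of $c=\max_k h_k$ were obtained by Pappacena [P] and by Pappacena, Small and Wald [PSW]. The best estimate known to us comes from the length problem for matrices. The *length* $\ell$ of a generating set of $M_n(F)$ is the least $k$ such that words of length at most $k$ span $M_n(F)$. Paz [Paz] conjectured that $\ell\le 2n-2$. After the bounds $O(n^{3/2})$ of [P] and $O(n\log n)$ of Shitov [Sh], the inequality $\ell\le 3n/\sqrt2-2$ was proved by Vorotnikov, Glebskii, Shipova and Afanasev [VGSA].

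Over an algebraically closed field, a finitely generated prime algebra of PI degree $N$ has $M_N(F)$ as a quotient. Hence $N^2\le 1+c\,\ell$, and [VGSA] gives $N<3c/\sqrt2$. Even Paz's conjecture would give only $N\le 2c-1$ in this way.

We show that for infinite-dimensional prime algebras the optimal bound is $N\le c$. It is enough to know one small increment, and the bound holds for the sum of the PI degrees of all infinite-dimensional prime quotients.

Write $\deg B$ for the PI degree of a prime algebra $B$, with $\deg B=\infty$ if $B$ is not PI. Set
$$
d(A)=\sum_{\mathfrak p}\deg (A/\mathfrak p),
$$
where $\mathfrak p$ runs over the prime ideals of infinite codimension.

**Theorem A.** *Over any field, and for every $k\ge0$,*
$$
h_k\ \ge\ \min\{k+1,\ d(A)\}. \tag{1.1}
$$
*In particular, if $A$ is prime and infinite-dimensional and $h_k\le k$ for some $k$, then $\deg A\le h_k$. For every $N\geq 1$ there is a prime algebra of PI degree $N$ for which (1.1) is an equality for all $k$.*

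For the monomial algebra spanned by the factors of a periodic word, (1.1) becomes the Morse–Hedlund inequality between the period and the number of factors.

Theorem A says nothing about a finite-dimensional direct factor $M_n(F)$. That case belongs to Paz's conjecture, which we do not settle. We also do not improve the general constant $3/\sqrt2$. What we prove in this direction concerns the first case left open in [VGSA, Section 7], where the conjecture is proved if $V$ contains a matrix whose minimal polynomial has degree greater than $n/2$.

**Theorem B.** *Let $1,e_1,\dots,e_g$ be a basis of a generating subspace $V$ of $M_n(F)$. Suppose that the minimal polynomial of $\sum_i\xi_ie_i$ over $F(\xi_1,\dots,\xi_g)$ has degree $n/2$, is separable, and is absolutely irreducible as a polynomial in all its variables. Then $\ell\le 2n-3$.*

The proof of Theorem A lets $A$ act on its own quotient by right multiplication with a generic element. The closest earlier construction is in [VGSA, Sections 2 and 4], where the generic element is a block matrix and a cyclic semilinear shift shows that dimensions are divisible by the number of blocks. Such divisibility also underlies the regularity lemma of [IQS]. We use a shift of infinite order, which gives an integer-valued additive rank on all right modules.

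Section 2 lists the known results that we need. In Section 3 we define the rank and relate it to growth. Section 4 contains the proof of Theorem A and its consequences, and Section 5 the proof of Theorem B.

## 2 Some facts on algebras of linear growth

### 2.1 Structure theorems

We use the following results.

1. (Bergman; see [KL, Chapter 2].) If $h_k\le k$ for some $k\ge1$, then the sequence $h_j$ is bounded. Thus $A$ and all its quotients have Gelfand–Kirillov dimension at most one.

2. (Small and Warfield [SW].) A finitely generated prime algebra $B$ of Gelfand–Kirillov dimension one is a finite module over its centre $C$. By the Artin–Tate lemma, $C$ is a finitely generated domain of Krull dimension one.

3. (Small, Stafford and Warfield [SSW].) A finitely generated algebra of Gelfand–Kirillov dimension one is Noetherian modulo its prime radical. In particular it has finitely many minimal primes.

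In the situation of item 2, let $K$ be the field of fractions of $C$. Then $B\otimes_CK$ is central simple of degree $N=\deg B$. By the Amitsur–Levitzki theorem, $N$ is the least integer such that $B$ satisfies the standard identity of degree $2N$. If $F$ is algebraically closed, Tsen's theorem gives
$$
B\otimes_CK\cong M_N(K). \tag{2.1}
$$

**Lemma 1.** *Let $F$ be algebraically closed, let $B$ be as in item 2, and let $I$ be a nonzero ideal of $B$. Then $I$ has finite codimension, and it contains a direct sum of $N$ nonzero right ideals. Every nonzero element of $B$ generates an infinite-dimensional right ideal.*

**Proof.** By (2.1), $I\otimes_CK=M_N(K)$. Hence $I\cap C\ne0$, and $B/I$ is a finite module over the finite-dimensional algebra $C/(I\cap C)$. The intersections of $I$ with the $N$ row ideals of $M_N(K)$ are nonzero independent right ideals of $B$. Finally, $bC\cong C$ for every $b\neq0$. ∎

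### 2.2 Skew polynomials

Let $\beta$ be an automorphism of a field $L$. The ring $R=L[\tau;\beta]$ consists of the polynomials $\sum c_j\tau^j$, multiplied by the rule $\tau c=\beta(c)\tau$. It is a left and right principal ideal domain, so it has a division ring of fractions $Q$.

The functor $Q\otimes_R(\cdot)$ is exact, and it kills exactly the torsion modules. For $0\ne f\in R$, the module $R/Rf$ has dimension $\deg f$ over $L$.

## 3 The generic rank of a module

### 3.1 Definition

Fix a basis $e_0=1,e_1,\dots,e_g$ of $V$. Take independent variables $\eta_{q,i}$, where $q\in\mathbb Z$ and $0\le i\le g$, and put
$$
L=F(\eta_{q,i}),\qquad \beta(\eta_{q,i})=\eta_{q+1,i},\qquad t=\sum_{i=0}^g\eta_{0,i}\,e_i .
$$
Let $R$ and $Q$ be as in Section 2.2.

For a right $A$-module $M$, put $M_L=L\otimes_FM$, and let $\beta$ act on the first factor. The formula
$$
\tau\cdot x=\beta(x)\,t \tag{3.1}
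$$
makes $M_L$ a left $R$-module. Thus the powers of $\tau$ multiply an element of $M$ by products of independent generic elements of $V$.

**Definition 2.** The *generic rank* of $M$ is
$$
\operatorname{rk}M=\dim_Q\,(Q\otimes_RM_L).
$$

The rank is a nonnegative integer or $\infty$. It is additive on short exact sequences, because both functors in the definition are exact.

### 3.2 Modules of rank zero

**Proposition 3.** *If $\operatorname{rk}M=0$, then $mA$ is finite-dimensional for every $m\in M$.*

**Proof.** The element $m$ is killed by a nonzero element of $R$. So $U=Rm$ has finite dimension over $L$.

Right multiplication by $t$ is injective on $M_L$. To see this, clear denominators in a vector $x\ne0$ and regard it as a polynomial in $\eta_{0,0}$. Since $e_0=1$, the vectors $x$ and $xt$ have the same leading coefficient.

It follows that $\tau$ is an injective semilinear map of $U$ to itself, and hence a bijection. Therefore
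$$
U=\beta(U)\,t,\qquad \beta(U)=\{x\in M_L:\ xt\in U\}. \tag{3.2}
$$

For $I\subseteq\mathbb Z$, let $L_I$ be the field generated over $F$ by the $\eta_{q,i}$ with $q\in I$. Say that a finite-dimensional subspace of $M_L$ is *defined over $I$* if it is spanned by vectors of $L_I\otimes M$. This notion has two properties.

* If a subspace is defined over $I$, then its image and its preimage under $t$ are defined over $I\cup\{0\}$.
* If a subspace is defined over both $I$ and $J$, then it is defined over $I\cap J$. Indeed, the entries of its reduced echelon basis, taken with respect to a basis of $M$, lie in $L_I\cap L_J=L_{I\cap J}$.

The subspace $U$ is defined over some finite set. If it is defined over $[a,\infty)$, then the first equality in (3.2) shows that it is defined over $[\min\{a+1,0\},\infty)$. Repeating this step, we find that $U$ is defined over $[0,\infty)$.

If $U$ is defined over $(-\infty,b]$, then the second equality in (3.2) shows that it is defined over $(-\infty,\max\{b,0\}-1]$. Repeating this step, we find that $U$ is defined over $(-\infty,-1]$.

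These two sets are disjoint. Hence $U=L\otimes U_0$ for a finite-dimensional subspace $U_0\subseteq M$ that contains $m$. For $x\in U_0$ we have
$$
\tau\cdot x=\sum_i\eta_{0,i}\otimes xe_i\in L\otimes U_0 ,
$$
so $xe_i\in U_0$ for every $i$. Thus $U_0$ is a submodule, and $mA\subseteq U_0$. ∎

### 3.3 Rank and growth

We now regard $A$ as a right module over itself.

**Proposition 4.** *For every $k\ge0$ one has $h_k\ge\min\{k+1,\operatorname{rk}A\}$.*

**Proof.** Put $E=Q\otimes_RA_L$. Left multiplication by an element of $A$ is $L$-linear and commutes with (3.1). So $A$ acts on $E$ by $Q$-linear maps.

Let $E_j$ be the $Q$-span of the image of $V^j$. Then
$$
E_j\subseteq E_{j+1}=V\cdot E_j,\qquad E=\bigcup_jE_j .
$$
If $E_0=0$, then $E=0$. If $E_j=E_{j+1}$, then $E_j=E$. Consequently
$$
\dim_QE_k\ge\min\{k+1,\operatorname{rk}A\}. \tag{3.3}
$$

For the upper bound, consider the natural surjection $Q\otimes_FV^k\to E_k$. Let $x_1,\dots,x_r$ be a basis of $V^{k-1}$. By (3.1), the kernel contains the elements
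$$
y_j=\tau\otimes x_j-\sum_i\eta_{0,i}\otimes x_je_i,\qquad j=1,\dots,r .
$$

These elements are linearly independent over $Q$. Suppose that $\sum_jf_jy_j=0$, with the $f_j$ not all zero. After multiplying on the left by a common denominator, we may assume that all $f_j$ lie in $R$. Let $p$ be their largest degree, and let $c_j$ be the coefficient of $\tau^p$ in $f_j$. The coefficient of $\tau^{p+1}$ in the relation is $\sum_jc_j\otimes x_j$, which is nonzero. This is a contradiction.

Hence
$$
\dim_QE_k\le\dim V^k-\dim V^{k-1}=h_k .
$$
Together with (3.3), this proves the proposition. ∎

### 3.4 Examples

Fix $N\ge1$. Let $A_N\subset M_N(F[z])$ be generated by
$$
x=E_{12}+E_{23}+\dots+E_{N-1,N},\qquad y=zE_{N1},
$$
and let $V$ be spanned by $1$, $x$ and $y$. The nonzero words are the powers $x^i$ with $0\le i<N$ and the products
$$
x^i\,(yx^{N-1})^m\,y\,x^j=z^{m+1}E_{N-i,\,j+1},\qquad 0\le i,j<N,\quad m\ge0 .
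$$
These words are linearly independent. There are $k+1$ of them of each length $k<N$, and $N$ of them of each length $k\ge N$.

The algebra $A_N$ contains $zM_N(F[z])$, so it is prime of PI degree $N$. Thus
$$
h_k=\min\{k+1,N\}=\min\{k+1,\deg A_N\}\quad\text{for all }k. \tag{3.4}
$$

Next take $A=A_{N_1}\times\dots\times A_{N_s}$, with the direct sum of the generating subspaces. Then $h_k=N_1+\dots+N_s$ for all large $k$. So the sum in the definition of $d(A)$ is attained as well.

Finally, the first Weyl algebra in characteristic zero has $d(A)=\infty$, and $h_k=k+1$ for its standard generators.

## 4 Proof of the growth inequality

If $h_k\ge k+1$, there is nothing to prove. The case $A=0$ is trivial, so we may assume that $k\ge1$ and $h_k\le k$. Let $\mathfrak p_1,\dots,\mathfrak p_s$ be distinct primes of infinite codimension. By Section 2.1, the numbers $N_i=\deg(A/\mathfrak p_i)$ are finite. We must show that
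$$
N_1+\dots+N_s\le h_k . \tag{4.1}
$$

**Reduction to an algebraically closed field.** The algebra $\bar A=\bar F\otimes_FA$ has the same numbers $h_j$ as $A$. For each $i$, choose an ideal $\mathfrak q_i$ of $\bar A$ that is maximal subject to $\mathfrak q_i\cap A=\mathfrak p_i$. These ideals are distinct.

They are also prime. Indeed, two ideals strictly larger than $\mathfrak q_i$ meet $A$ in ideals strictly larger than $\mathfrak p_i$, and the product of the latter is not contained in $\mathfrak p_i$.

The algebra $\bar A/\mathfrak q_i$ contains $A/\mathfrak p_i$ and is spanned by it over $\bar F$. So the two algebras satisfy the same standard identities and have the same PI degree.

If $\bar A/\mathfrak q_i$ were finite-dimensional over $\bar F$, it would embed in a matrix algebra over $\bar F$. The entries of the generators would lie in a finite extension of $F$, and $A/\mathfrak p_i$ would be finite-dimensional over $F$. Hence $\mathfrak q_i$ has infinite codimension.

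We may therefore assume that $F$ is algebraically closed.

**The rank of $A$.** By Lemma 1, none of the primes $\mathfrak p_i$ contains another. Put
$$
J_0=A,\qquad J_i=\mathfrak p_1\cap\dots\cap\mathfrak p_i .
$$
Since $\mathfrak p_i$ is prime, it does not contain $J_{i-1}$. So
$$
J_{i-1}/J_i\cong(J_{i-1}+\mathfrak p_i)/\mathfrak p_i
$$
is a nonzero ideal of $A/\mathfrak p_i$.

By Lemma 1, this ideal contains a direct sum of $N_i$ infinite-dimensional cyclic right $A$-modules. Each of them has rank at least one, by Proposition 3. Additivity of the rank gives
$$
\operatorname{rk}A\ \ge\ \sum_{i=1}^s\operatorname{rk}(J_{i-1}/J_i)\ \ge\ N_1+\dots+N_s .
$$

On the other hand, Proposition 4 and the assumption $h_k\le k$ give $\operatorname{rk}A\le h_k$. This proves (4.1), and hence (1.1). The statement on equality follows from (3.4). Theorem A is proved. ∎

Summing (1.1) over $k$ gives the least possible growth function for a given PI degree.

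**Corollary 5.** *Let $A$ be an infinite-dimensional prime algebra of PI degree $N$. Then*
$$
\dim V^k\ \ge\
\begin{cases}
\binom{k+2}{2}, & k\le N-1,\\[2pt]
N(k+1)-\binom N2, & k\ge N-1,
\end{cases}
$$
*with equality for $A_N$.*

The next consequence does not require $A$ to be prime or semiprime.

**Corollary 6.** *Let $F$ be algebraically closed, and suppose that $h_k\le k$ for some $k\ge1$. Then, up to isomorphism, only finitely many simple $A$-modules have dimension greater than $h_k$.*

**Proof.** By Section 2.1, $A$ has finitely many minimal primes. Every simple module is killed by one of them, say $\mathfrak p$.

If $\mathfrak p$ has finite codimension, then $A/\mathfrak p$ has only one simple module. Otherwise $A/\mathfrak p$ is finite over a finitely generated centre. Its simple modules are then finite-dimensional, of dimension at most $\deg(A/\mathfrak p)$, and this degree is at most $h_k$ by Theorem A. ∎

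**Remark 7.** It follows that a counterexample to Paz's conjecture would have to be rigid. Let $F$ be algebraically closed, and suppose that a generating tuple of $M_n(F)$ has length $\ell\ge2n-1$. Then
$$
\sum_{k=0}^{\ell}\min\{k+1,\ n,\ \ell+1-k\}=n(\ell+2-n)>n^2=\sum_{k=0}^{\ell}h_k .
$$
So there is a $k$ with $h_k\le k$ and $h_k<n$. The algebra defined by all relations of degree at most $k$ that the tuple satisfies has the same increment $h_k$. By Corollary 6, only finitely many irreducible tuples of $n\times n$ matrices, up to similarity, satisfy these relations.

## 5 Proof of Paz's bound for a double spectrum

Length does not change under extension of the field, so we take $F$ algebraically closed. Let $V\ni1$ generate $M_n(F)$, with length $\ell$.

We use the familiar passage from a matrix of rank one to a bound for the length; compare [P, Sh]. For $0\ne u\in F^n$, the spaces $V^iu$ increase strictly until they reach $F^n$. Hence
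$$
Y\ \text{of rank one},\quad \operatorname{Tr}(V^iY)=0\quad\Longrightarrow\quad i\le n-2 . \tag{5.1}
$$

**Proposition 8.** *Let $\Gamma$ be an irreducible variety and $\delta:\Gamma\to V^j$ a morphism. Suppose that every $\delta(p)$ is a nonzero multiple of an idempotent of rank two, and that the matrices $\delta(p)$ generate $M_n(F)$. Then $\ell\le n-1+2j$.*

**Proof.** Choose $Z\ne0$ with $\operatorname{Tr}(V^{\ell-1}Z)=0$. We may assume that $\ell\geq 2j+1$. If $aZ$ has rank one for some $a\in V^{2j}$, then (5.1) gives $\ell-1-2j\le n-2$, as required. We assume that there is no such $a$ and derive a contradiction.

*Step 1.* Let $\Omega(p)$ be the image of $\delta(p)$. The open set
$$
\Gamma'=\{p\in\Gamma:\ \delta(p)Z\ne0\}
$$
is nonempty. Otherwise the matrices $\delta(p)$ would have a nonzero common kernel, which would be a proper invariant subspace.

For $p\in\Gamma'$, the matrix $\delta(p)Z$ is not of rank one, so its image is $\Omega(p)$. It follows that
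$$
\text{no element of $V^j$ has rank one on $\Omega(p)$}\qquad(p\in\Gamma'). \tag{5.2}
$$

*Step 2.* Let $K$ be the function field of $\Gamma$, and regard $\delta$ as a matrix of rank two over $K$. For each $p\in\Gamma'$, choose a basis of $\Omega(p)$. Let $X_p$ be the $n\times2$ matrix over $K$ obtained by applying $\delta$ to this basis. It is nonzero, because its value at $p$ is nonzero.

Let $\mathcal V_p$ be the space of restrictions to $\Omega(p)$ of the elements of $V^j$. Then $X_p\in K\otimes_F\mathcal V_p$.

Let $O\supseteq F$ be a valuation ring of $K$ with residue field $F$. After multiplication by an element of $K^\times$, the matrix $X_p$ lies in $O\otimes\mathcal V_p$ and has nonzero reduction. By (5.2), this reduction has rank two. The columns of the rescaled matrix therefore form a basis of the $O$-module $\delta K^n\cap O^n$.

Fix $p_0\in\Gamma'$ and put $X=X_{p_0}$. We have shown that $X_p=XH_p$, where
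$$
H_p\in K^\times\cdot GL_2(O)\quad\text{for every such }O .
$$
So if $u$ and $v$ are entries of $H_p$, then $uv/\det H_p$ belongs to every such $O$.

By the extension theorem for places, each element of $K\setminus F$ lies outside some such $O$. Hence all the elements $uv/\det H_p$ lie in $F$, and the ratios of the entries of $H_p$ are constant. That is,
$$
H_p\in K^\times\cdot GL_2(F). \tag{5.3}
$$

*Step 3.* Write $\delta=X\Psi$, where $\Psi$ is a $2\times n$ matrix over $K$. The restriction of $\Psi$ to $\Omega(p)$ has matrix $H_p$. Put
$$
U=\{u\in F^n:\ \text{the second coordinate of $\Psi u$ is zero}\}.
$$
By (5.3), $U\cap\Omega(p)$ is a line for every $p\in\Gamma'$. In particular $0\ne U\ne F^n$.

Let $p\in\Gamma'$ be a point at which $\Psi$ is regular. Then $\delta(p)U$ lies in the span of the first column of $X$ evaluated at $p$, so it has dimension at most one. It contains the line $U\cap\Omega(p)$, because $\delta(p)$ acts on $\Omega(p)$ as a nonzero scalar. Hence
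$$
\delta(p)U=U\cap\Omega(p)\subseteq U .
$$

Such points are dense in $\Gamma$. So $U$ is invariant under every $\delta(p)$, which contradicts the assumption that these matrices generate $M_n(F)$. ∎

**Proof of Theorem B.** Put $s(\xi)=\sum_i\xi_ie_i$, and let $P(\xi,z)$ be its minimal polynomial. Since $P$ is irreducible of degree $n/2$, the characteristic polynomial of $s(\xi)$ is $P^2$.

Let $\Gamma$ be the open part of the hypersurface $P(\xi,\mu)=0$ on which the discriminant of $P(\xi,\cdot)$ is nonzero. By hypothesis, $\Gamma$ is nonempty and irreducible. Define
$$
\delta(\xi,\mu)=\left.\frac{P(\xi,z)-P(\xi,\mu)}{z-\mu}\right|_{z=s(\xi)}\ \in\ V^{\,n/2-1}.
$$

For $(\xi,\mu)\in\Gamma$, the matrix $s(\xi)$ is diagonalizable, and each of its eigenvalues has multiplicity two. So $\delta(\xi,\mu)$ is a nonzero multiple of the spectral idempotent of $s(\xi)$ at $\mu$, which has rank two.

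The span of these idempotents contains $1$, and it contains $s(\xi)$ for a dense set of $\xi$. Hence it contains $V$. Proposition 8 with $j=n/2-1$ now gives $\ell\le2n-3$. ∎

**Remark 9.** Let $F$ have characteristic zero, and let $V$ consist of matrices that are self-adjoint for a symplectic form. Each of them is annihilated by its Pfaffian characteristic polynomial, which has degree $n/2$. So the criterion of [VGSA, Section 7] never applies to $V$. Theorem B proves Paz's conjecture for every such generating subspace whose generic element has an absolutely irreducible Pfaffian characteristic polynomial.
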